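# Sharp global existence, gelation and shattering for symmetric exchange-driven growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the global existence theorem of Lam and Schlichting for the generalized exchange-driven growth equation. We remove their differentiability assumption, admit faster-growing kernels, and, for continuous kernels, allow arbitrarily strong singularities at the origin. The new growth condition is sharp: it consists of an Osgood condition in the smaller cluster and the bound $o(x^2\log x)$ in the larger one. As a consequence we prove Esenturk's gelation conjecture for symmetric kernels in the whole range $\mu+\nu>3$. For power-type kernels we show that all mass is lost at one instant, and that singular rates create an atom at zero immediately.

## 1. Setting and previous results

Write $\bar x=1+x$, $\hat x=1\wedge x$, $\check x=1\vee x$, $\langle f,c\rangle=\int f\,dc$, $M_p(c)=\langle x^p,c\rangle$ and
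$$\Delta_zf(x)=f(x+z)-2f(x)+f(x-z).$$

A *kernel* is a Borel family of measures $K(x,y,dz)=K(y,x,dz)$, $x,y\ge0$, concentrated on $0<z\le x\wedge y$. Its *rate* and *variance* are
$$q(x,y)=\int K(x,y,dz)\in[0,\infty],\qquad a(x,y)=\int z^2K(x,y,dz).$$
We assume throughout that $a$ is locally bounded on $(0,\infty)^2$. The datum $c_0$ is a finite nonnegative measure on $[0,\infty)$, with number $N=\langle1,c_0\rangle$ and mass $m=M_1(c_0)\in(0,\infty)$.

Let $\mathcal T$ be the space of $C^2$ functions on $[0,\infty)$ that are constant for large $x$. A *solution* is a narrowly continuous family $(c_t)$ of finite nonnegative measures such that, for every $f\in\mathcal T$,
$$\langle f,c_t\rangle-\langle f,c_0\rangle=\int\Delta_zf(x)\,dJ_t,\qquad J_t=\int_0^tK(x,y,dz)\,c_s(dx)\,c_s(dy)\,ds,\tag{1}$$
with an absolutely convergent integral. It *conserves mass* if $M_1(c_t)\equiv m$.

This definition includes the weak solutions of [LS], where $K=K(x,y,z)\,dz$. It also includes the number-conserving solutions of the symmetric discrete model, where $K(j,k,\cdot)=K_{jk}\delta_1$ for integers $j,k\ge1$ and $K=0$ otherwise.

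### Previous existence results

Put $P_{\mu\nu}(x,y)=\check x^\mu\check y^\nu+\check x^\nu\check y^\mu$. Lam and Schlichting [LS] construct global $L^1$ solutions for data with $\int(x^{-\alpha}+x^\lambda)c_0<\infty$, under four hypotheses:

- **(LS1)** $K\le\hat x^{-\alpha}\hat y^{-\alpha}P_{\mu\nu}\,\varphi(z)$, with $\alpha\ge0$, $\mu,\nu\in[0,2]$, $\mu+\nu\le3$ and $\lambda=\max(\mu,\nu)>1$;
- **(LS2)** $\int(z^{-2\alpha}+z^{2\lambda})\varphi\,dz<\infty$;
- **(LS3)** $\partial_x^2K\le\hat y^{-\alpha}\check y^\lambda\varphi(z)$;
- **(LS4)** $(1\wedge(x-z))^{-\alpha}K\le C\hat x^{-2\alpha}\hat y^{-\alpha}\check x^\lambda\check y^\lambda\varphi(z)$.

For the discrete model, the same range of exponents is due to Esenturk [E], and to Si and Giri [SG] under weaker moment assumptions. Kernels of at most linear growth are treated in [BCPS, LS′].

### Previous gelation results

Ben-Naim and Krapivsky [BK] predicted that for $K_{jk}=(jk)^\eta$ with $3/2<\eta\le2$, all mass is lost in finite time. Eichenberg and Schlichting [ES] confirmed this picture for that product kernel. Esenturk [E] conjectured gelation whenever $K_{jk}\ge Cj^\mu k^\nu$ with $\mu+\nu>3$.

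Beyond the product kernel, the known results concern the edge $\max(\mu,\nu)=2$ and prove blow-up of a moment [SG, LS]. In [LS] this also requires a largeness condition on the datum. The recent paper [DJ] still describes the conjecture as only partly resolved. Instantaneous moment blow-up is known for kernels bounded below by $x^\beta+y^\beta$ with $\beta>2$ [SG, LS].

Three questions are left open in [LS]: a theory of measure-valued solutions, the equivalence of moment blow-up and loss of mass, and shattering (the formation of an atom at zero).

## 2. Results

Fix $p>1$ and let $\lambda=\min(p,2)$. Our growth condition involves only the variance:
$$a(x,y)\le b(y)\,\bar x^{\lambda}\bar y^{3-\lambda}\big(\ell(\bar y)+h(x)\big)\qquad\text{for }y>0,\ x\ge\max(y,1).\tag{G}$$
The three functions in (G) satisfy the following.

- The function $b:(0,\infty)\to(0,\infty)$ is nonincreasing. It is bounded if $p\ge2$. If $p<2$, it may blow up arbitrarily fast at $0$.
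- The function $\ell:[1,\infty)\to[1,\infty)$ is nondecreasing, and $\ell(u)/u^{\lambda-1}$ is nonincreasing.
- The function $h\ge0$ is continuous and $h(x)=o(\log x)$ as $x\to\infty$. If $p\le2$, then $h\equiv0$.

The Osgood condition is
$$\int_1^\infty\frac{du}{u\,\ell(u)}=\infty.\tag{O}$$

Put $w(x)=\bar x^\lambda(1+h(x))$. We need one of the following two alternatives.

- **(R1) Measurable kernels.** We have $q(x,y)\le Cw(x)w(y)$. For each $R$ there is a finite measure $\varphi_R$ with $K(x,y,\cdot)\le\varphi_R$ for $x,y\le R$.
- **(R2) Continuous kernels.** The map $(x,y)\mapsto z^2K(x,y,dz)$ is narrowly continuous on the open quadrant $(0,\infty)^2$. The rate $q$ may be infinite.

**Theorem 1 (global existence).** *Assume (G), (O), and either (R1) or (R2). If $M_p(c_0)<\infty$, there is a global mass-conserving solution. Its moments of order less than $p$ are locally bounded in time, and so is $M_p$ if $h\equiv0$.*

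*Under (R1), the measure $J_t$ is finite, (1) holds for all bounded Borel $f$, and $c$ is locally Lipschitz in total variation. If in addition $c_0$ and every $K(x,y,\cdot)$ have Lebesgue densities, then so does $c_t$.*

**Corollary 2.** *Let $K(x,y,z)$ be measurable and satisfy (LS1) with $\int(z^{-2\alpha}+z^2)\varphi\,dz<\infty$. Let $0\le c_0\in L^1$ satisfy $M_p(c_0)<\infty$ for some $p\ge\max(\mu,\nu)$. Then there is a global mass-conserving weak $L^1$ solution in the sense of [LS], with $M_p$ locally bounded. If (LS4) holds and $M_{-\alpha}(c_0)<\infty$, then $M_{-\alpha}$ is locally bounded too.*

This contains the existence theorem of [LS]. Hypothesis (LS3) is removed and (LS2) is weakened. Neither (LS4) nor a negative moment is needed for existence. Taking $p=2\max(\mu,\nu)$ gives existence in the class in which [LS] prove uniqueness for $\alpha=0$.

The next theorem shows that the growth and moment assumptions are sharp. It requires no growth bound and no regularity of $K$.

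**Theorem 3 (gelation).** *Let $c$ be a mass-conserving solution on $[0,T]$, with $T>0$. Let $r>0$ be such that $m_r:=\langle(x-r)_+,c_0\rangle>0$.*

*(a) If $a(x,y)\ge xy^2\ell(y)$ for $x\ge y\ge r$, with any nondecreasing $\ell>0$, then*
$$T\le\frac{4m}{m_r^2}\Big(\frac1{\ell(r)}+\int_r^\infty\frac{du}{u\,\ell(u)}\Big).$$

*(b) Let $\kappa>0$. Suppose that for every $L>r$,*
$$\inf_{[r,L]^2}a>0\qquad\text{and}\qquad\liminf_{x\to\infty}\ \inf_{r\le y\le L}\frac{a(x,y)}{x^2y\log x}\ge\kappa.$$
*Then $T\le8/(\kappa m_r)$. If the hypothesis holds for every $\kappa$, no solution conserves mass on any interval $[0,T]$.*

*(c) Let $k>1$. If $\liminf_{x\to\infty}\inf_{r\le y\le L}a(x,y)/x^k>0$ for every $L>r$, then $M_k(c_0)<\infty$.*

If $a\ge\kappa(x^\mu y^\nu+x^\nu y^\mu)$ on $[r,\infty)^2$ with $\mu+\nu>3$, then (a) applies with $\ell(y)=\kappa y^{\mu+\nu-3}$ and gives a finite bound.

The proofs use lower bounds on $a$ only on a set carrying all the measures $c_t$. For the discrete model it therefore suffices to assume them on the integers, with $r=1/2$. **This proves Esenturk's conjecture for symmetric kernels and all data of finite positive mass.** Esenturk also allows $K_{j0}\ne0$. That non-symmetric case is outside the model of [LS] and is not treated here.

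**Corollary 4 (exact thresholds).** *Let*
$$K=\bar x\bar y(\bar x+\bar y)\big[\ell(1+x\wedge y)+h(x\vee y)\big]\,e^{-z}\mathbf 1_{z\le x\wedge y}\,dz.$$
*Here $\ell$ is as in (G) with $\lambda=2$, and $h\ge0$ is continuous with $h(x)/\log x\to\kappa\in[0,\infty]$. Let $M_p(c_0)<\infty$ for some $p>2$. Then a global mass-conserving solution exists if and only if (O) holds and $\kappa=0$. A local one exists if and only if $\kappa<\infty$.*

For power-type kernels we can describe gelation completely and continue the solution through it. Put $T_{\rm gel}=\sup\{t:M_1(c_t)=m\}$.

**Theorem 5 (complete gelation).** *Let $1<\lambda\le2$. Suppose that $a(x,y)\le C\bar x^2\bar y^\lambda$ for all $x,y$, and that $\inf_{x\ge1,\,y\in I}a(x,y)/x^\lambda>0$ for every compact $I\subset(0,\infty)$.*

*(i) Every solution satisfies $M_1(c_t)\in\{m,0\}$ for all $t$.*

*(ii) If $k>1$, $M_k(c_0)<\infty$ and $M_1(c_t)=m$, then $\sup_{s\le t}M_k(c_s)<\infty$.*

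*(iii) If a global solution has $T_{\rm gel}<\infty$, then $c_t=N\delta_0$ for $t\ge T_{\rm gel}$. Moreover $M_k(c_t)\to\infty$ as $t\uparrow T_{\rm gel}$, for every $k>1$.*

*(iv) If $M_\lambda(c_0)<\infty$ and either (R1) with $w=\bar x^\lambda$ or (R2) holds, then a global solution exists.*

Theorem 5 covers all kernels comparable to $P_{\mu\nu}\varphi(z)\mathbf 1_{z\le x\wedge y}$ with $1<\max(\mu,\nu)\le2$, $\int(1+z^2)\varphi<\infty$ and $0\in\operatorname{supp}\varphi$. There is no restriction on $\mu+\nu$. For these kernels, when $M_2(c_0)<\infty$, blow-up of $M_2$ and loss of mass occur at the same time.

**Theorem 6 (shattering).** *Let $\alpha>0$. Suppose that $\inf_{0<x\le r,\,y\in I}a(x,y)/x^{2-\alpha}>0$ for every $r>0$ and every compact $I\subset(0,\infty)$. Then every solution has $c_t(\{0\})>0$ for all $t>0$.*

For example, let $q=(\hat x\hat y)^{-\alpha}P_{\mu\nu}$, with $z$ uniformly distributed on $(0,\hat x\wedge\hat y)$. Suppose $\mu+\nu\le3$ and $1<\max(\mu,\nu)<2$. For every $\alpha>0$, Theorem 1 under (R2) gives a global mass-conserving solution, while Theorem 6 shows that no $L^1$ solution exists. So measures are necessary for such kernels.

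## 3. An identity valid for every kernel

For a solution $c$, define
$$H_t(u)=\langle x\wedge u,c_t\rangle,\qquad D_t(x)=\int a(x,y)\,c_t(dy).$$
Products $\psi D_t$ are understood to vanish at $x=0$.

Testing with $x\wedge u$ is a classical device for the Smoluchowski equation [EMP, F]. Here it gives an analogue of Tanaka's formula.

**Lemma 7.** *Every solution has $\langle1,c_t\rangle=N$. For $s\le t$ and almost every $u>0$,*
$$H_s(u)-H_t(u)=\int(z-|x-u|)_+\,d(J_t-J_s).\tag{2}$$
*The quantities $H_t(u)$, $M_1(c_t)$ and $c_t((0,\infty))$ are nonincreasing in $t$. For every monotone $\psi\ge0$ on $(0,\infty)$,*
$$\int_0^\infty\psi\,(H_s-H_t)\,du\ge\frac12\int_s^t\langle\psi D_\tau,c_\tau\rangle\,d\tau.\tag{3}$$
*For every $L>0$,*
$$\int_0^t\iint_{y\le L}a(x,y)\,c_s(dx)\,c_s(dy)\,ds\le NL^2.\tag{4}$$
*Finally, if $M_1(c_t)>0$, there is a compact $I\subset(0,\infty)$ with $\inf_{s\le t}c_s(I)>0$.*

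*Proof.* Taking $f=1$ gives conservation of number. For $0\le\psi\in C_c((0,\infty))$, the function $f(x)=\int\psi(u)(x\wedge u)\,du$ belongs to $\mathcal T$. Also
$$\Delta_z(\cdot\wedge u)(x)=-(z-|x-u|)_+.$$
Equation (1) and Tonelli's theorem give (2).

Since $H_t$ is continuous in $u$, it is nonincreasing in $t$ for every $u$. The same follows for $M_1(c_t)=\lim_{u\to\infty}H_t(u)$ and for $c_t((0,\infty))=\lim_{u\to0}H_t(u)/u$.

A monotone $\psi$ is at least $\psi(x)$ on one half of $(x-z,x+z)$. Hence
$$\int\psi(u)(z-|x-u|)_+\,du\ge\tfrac12z^2\psi(x),$$
which gives (3). For (4), take $\psi=\mathbf 1_{(0,L]}$ and use $H_0(u)\le Nu$ and the symmetry of $a$.

For the last claim, let $s\le t$ and $0<\delta<1$. Then
$$0<H_t(1)\le H_s(1)\le N\delta+c_s([\delta,1/\delta])+m\delta.$$
Now choose $\delta$ small. ∎

The bound (4) does not depend on the kernel. This is what allows arbitrary singularities at the origin.

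**Lemma 8.** *Let $f\ge0$ be convex on $(0,\infty)$, with $f(0):=f(0+)\in[0,\infty]$. Assume one of the following:*

- *$f$ vanishes for large $x$;*
- *$f(0)=f'(0+)=0$ and $M_1(c_t)=m$.*

*Then for $s\le t$, with values in $[0,\infty]$,*
$$\langle f,c_t\rangle=\langle f,c_s\rangle+\int(H_s-H_t)(u)\,f''(du).\tag{5}$$
*Suppose in addition that $f''\ge\psi\,du$ with $\psi\ge0$ monotone, and that $\psi D_\tau\ge2\gamma f$ holds $c_\tau$-a.e. for $\tau\in[s,t]$, where $\gamma\ge0$. Then*
$$\langle f,c_t\rangle\ge e^{\gamma(t-s)}\langle f,c_s\rangle.\tag{6}$$

*Proof.* In the first case,
$$f(x)=\int(u-x)_+f''(du),\qquad\langle(u-x)_+,c_\tau\rangle=Nu-H_\tau(u).$$
In the second case, for $\tau\le t$,
$$f(x)=\int(x-u)_+f''(du),\qquad\langle(x-u)_+,c_\tau\rangle=m-H_\tau(u).$$
In both cases (5) follows from Tonelli's theorem.

By (3) and (5), the function $V(\tau)=\langle f,c_\tau\rangle$ satisfies $V(\tau)\ge V(s)+\gamma\int_s^\tau V$. Iterating this inequality gives (6). ∎

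Call $W$ a *$B$-weight* if $W(0)=1$, $W$ is positive and $C^1$ with locally Lipschitz derivative, and
$$0\le\bar xW'\le BW,\qquad\bar x^2W''\le BW\quad\text{a.e.}$$

**Lemma 9.** *A $B$-weight satisfies $\Delta_zW(x)\le C_Bz^2W(x)/\bar x^2$ for $0\le z\le x$. Every $f\in\mathcal T$ satisfies $|\Delta_zf(x)|\le C_fz^2/\bar x^2$.*

*Proof.* On $[x-z,x+z]$ we have $W\le2^BW(x)$. If $z\le\bar x/2$, then $W''\le4B2^BW(x)/\bar x^2$ on that interval, and Taylor's formula applies. If $z>\bar x/2$, then
$$\Delta_zW(x)\le W(x+z)\le4\cdot2^Bz^2W(x)/\bar x^2.$$
The same two cases work for $f$, because $f$ and $\bar x^2f''$ are bounded. ∎

## 4. Proof of Theorem 1 and Corollary 2

Fix $T<\infty$. Constants may depend on $T$, but never on $n$.

### Step 1. Approximation

Put $\zeta(u)=(u-1)_+\wedge1$ and
$$K_n=\mathbf 1_{[1/n,n]^2}(x,y)\,\zeta(nz)\,K,$$
with rate $q_n$ and variance $a_n\le a$. Since $q_n\le n^2\sup_{[1/n,n]^2}a$, the equation for $K_n$ has the form $\dot c=Q_n(c)$ with $Q_n$ a bounded quadratic map on finite signed measures.

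We have $\langle1,Q_n(c)\rangle=0$. With $\omega=2N\sup q_n$, we also have $Q_n(c)+\omega c\ge0$ whenever $c\ge0$ has number $N$. So the map
$$c\mapsto e^{-\omega t}c_0+\int_0^te^{-\omega(t-s)}\big(Q_n(c_s)+\omega c_s\big)\,ds$$
preserves paths of nonnegative measures of number $N$. It is a contraction in total variation on a time interval whose length depends only on $\omega$.

Iterating gives a global solution $c^n$, which is $C^1$ in total variation. The difference $c^n_t-c_0$ is carried by $[0,2n]$. Hence every locally bounded $c_0$-integrable function is an admissible test function. In particular $M_1(c_t^n)=m$.

### Step 2. Moments and tails

Let $W$ be a $c_0$-integrable $B$-weight with $W/\bar x^\lambda$ nondecreasing. If $p<2$, assume also that $W\le\bar x^2$. By Lemma 9 and symmetry,
$$\frac d{dt}\langle W,c^n_t\rangle\le C\iint_{x\ge y}\Big[\frac{W(x)}{\bar x^2}+\frac{W(y)}{\bar y^2}\Big]a_n(x,y)\,c^n_t(dx)\,c^n_t(dy).$$

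First consider the pairs with $y\le1$ if $p<2$, or the pairs with $x\le1$ if $p\ge2$. On these pairs the bracket is bounded. They therefore contribute at most $C\beta_n(t)$, where by (4)
$$\beta_n(t)=\iint_{y\le1}a_n\,dc^n_t\,dc^n_t,\qquad\int_0^\infty\beta_n\,dt\le N.$$

On the remaining pairs, (G) applies and $b(y)$ is bounded. Since $\lambda\le2$ and $W/\bar x^\lambda$ is nondecreasing,
$$\Big[\frac{W(x)}{\bar x^2}+\frac{W(y)}{\bar y^2}\Big]\bar x^\lambda\bar y^{3-\lambda}\le2W(x)\,\bar y\qquad(x\ge y).$$
Therefore, with $C_1$ independent of $T$,
$$\frac d{dt}\langle W,c^n_t\rangle\le C_1\Big(\beta_n+\langle\bar y\,\ell(\bar y),c^n_t\rangle\langle W,c^n_t\rangle+\langle hW,c^n_t\rangle\Big).\tag{7}$$

The assumptions on $\ell$ give $\ell(\bar y)\le\ell(v)\big(1+(\bar y/v)^{\lambda-1}\big)$ for every $v\ge1$. So for any $Y\ge1+\langle\bar y^\lambda,c^n_t\rangle$,
$$\langle\bar y\,\ell(\bar y),c^n_t\rangle\le(N+m+1)\,\ell\big(Y^{1/(\lambda-1)}\big).\tag{8}$$

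If $h\equiv0$, take $W_t=\bar x^p$. Otherwise $p>2$. In that case fix $p'\in(2,p)$, put $\varepsilon=(p-p')/T$, and take $W_t=\bar x^{\,p-\varepsilon t}$. The time dependence adds the term $-\varepsilon\langle W_t\log\bar x,c_t^n\rangle$ to (7). Because $h=o(\log x)$, we have $C_1h\le\varepsilon\log\bar x+C$.

In both cases, $Y(t)=1+\langle W_t,c^n_t\rangle$ satisfies
$$Y(t)\le Y_*+C\int_0^tY\,\ell\big(Y^{1/(\lambda-1)}\big)\,ds,\qquad Y_*=Y(0)+C_1N.$$
Bihari's inequality gives
$$\int_{Y_*}^{Y(t)}\frac{du}{u\,\ell(u^{1/(\lambda-1)})}\le Ct.\tag{9}$$
By (O) and the substitution $u=v^{\lambda-1}$, the function $Y$ is bounded on $[0,T]$, uniformly in $n$.

We claim that
$$\sup_{n,\,t\le T}\langle w,c^n_t\rangle<\infty,\qquad\varepsilon_R:=\sup_{n,\,t\le T}\int_{x>R}w\,dc^n_t\to0\quad(R\to\infty).\tag{10}$$
For $p>2$ this follows from the bound on a moment of order greater than $2$.

For $p\le2$ we use a de la Vallée-Poussin weight $W=\bar x^pe^{\theta(\log\bar x)}$. Take $\theta$ smooth and nondecreasing, with $\theta(0)=0$, $\theta(\infty)=\infty$ and $\theta',\theta''$ bounded. If $p<2$, require also $\theta'\le2-p$. Letting $\theta$ rise by a small fixed amount on each of a sufficiently sparse sequence of unit intervals, we can ensure $\langle W,c_0\rangle<\infty$.

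Here $h\equiv0$, and the right side of (8) is already bounded. So (7) and Grönwall's lemma bound $\langle W,c^n_t\rangle$. Since $W/w\to\infty$, (10) follows.

### Step 3. Compactness

For $x\ge\max(y,1)$, condition (G) and $\ell(\bar y)\le\ell(1)\bar y^{\lambda-1}$ give
$$a(x,y)/\bar y^2\le\ell(1)\,b(y)\,w(x).$$
Use this, with symmetry, when $x\wedge y\ge\delta$ and $x\vee y>R$. Use (4) when $x\wedge y<\delta$. For $0<\delta<1<R$ we obtain
$$\int_0^T\iint_{(x,y)\notin[\delta,R]^2}\frac{a_n(x,y)}{\bar x^2}\,dc^n_t\,dc^n_t\,dt\le2N\delta^2+Cb(\delta)\,\varepsilon_R.\tag{11}$$
The right side can be made arbitrarily small by choosing first $\delta$ and then $R$.

Put $F_f=\int\Delta_zf(x)\,K(x,y,dz)$, and define $F^n_f$ in the same way from $K_n$. For $f\in\mathcal T$, Lemma 9 gives $|F_f^n|\le C_fa_n/\bar x^2$. Since $a$ is bounded on $[\delta,R]^2$, (11) shows that the functions $t\mapsto\langle f,c^n_t\rangle$ are equicontinuous.

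The measures $c_t^n$ are tight. By Arzelà–Ascoli and a diagonal argument, a subsequence converges narrowly for every $t\ge0$ to a narrowly continuous family $c_t$. The moment bounds and (10) pass to $c$ by lower semicontinuity. Also (10) gives $M_1(c_t)=m$. It remains to prove (1).

### Step 4. The limit under (R2)

Let $f\in\mathcal T$, and extend $f''$ to a bounded, uniformly continuous function on $\mathbb R$. Since
$$z^{-2}\Delta_zf(x)=\int_{-1}^1(1-|u|)f''(x+uz)\,du,$$
condition (R2) makes both $F_f$ and $a$ continuous on $(0,\infty)^2$.

By Dini's theorem, $a_n\to a$ locally uniformly on $(0,\infty)^2$. Since $|F_f-F^n_f|\le C_f(a-a_n)$, also $F_f^n\to F_f$ locally uniformly. Hence, for $\chi\in C_c((0,\infty)^2)$,
$$\int_0^t\iint\chi F^n_f\,dc^n_s\,dc^n_s\,ds\to\int_0^t\iint\chi F_f\,dc_s\,dc_s\,ds.$$
The same holds with $a_n/\bar x^2$ and $a/\bar x^2$ in place of $F_f^n$ and $F_f$.

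Let $\chi$ increase to the indicator of $(0,\infty)^2\setminus[\delta,R]^2$. Since $a$ vanishes on the axes, we find that (11) also holds for $a$ and $c$. This gives absolute convergence in (1). Finally take $0\le\chi\le1$ equal to $1$ on $[\delta,R]^2$, and control both remainders by (11). This proves (1).

### Step 5. The limit under (R1)

We show that, apart from a small remainder, $c^n_t$ is dominated by a finite measure independent of $n$.

The measure $c^n$ solves the linear equation $\dot v=\Gamma_tv-g_tv$, where
$$\langle f,\Gamma_tv\rangle=\iiint\big[f(x+z)+f(x-z)\big]K_n(x,y,dz)\,v(dx)\,c^n_t(dy),\qquad g_t(x)=2\int q_n(x,y)\,c^n_t(dy).$$
Let $\Gamma^R_t$ be the same operator with the integration restricted to $x,y\le R$. Let $v$ solve
$$\dot v=\Gamma^R_tv-g_tv,\qquad v_0=c_0.$$

Both equations have bounded coefficients. Expand their solutions in Duhamel series around the flow of $\dot v=-g_tv$. All terms are nonnegative, and termwise comparison gives $0\le v_t\le c^n_t$.

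Let $\rho_R$ be the sum of $\varphi_R$ and its reflection on $\mathbb R$. Then $\Gamma^R_tv\le N\rho_R*v$ for $v\ge0$. The same series therefore gives
$$v_t\le\sigma_R:=\sum_{j\ge0}\frac{(NT)^j}{j!}\,\rho_R^{*j}*c_0\qquad(t\le T).$$
The measure $\sigma_R$ is finite and independent of $n$. Moreover, by (R1) and (10),
$$\langle1,c^n_t-v_t\rangle=2\int_0^t\iint_{x\vee y>R}q_n\,dv_s\,dc^n_s\,ds\le C\varepsilon_R.$$
Thus $c^n_t\otimes c^n_t$ is bounded by $\sigma_R\otimes\sigma_R$ plus a measure of total variation at most $C\varepsilon_R$.

Now let $G_n\to G$ pointwise, with $G_n$ Borel and $|G_n|\le1$. For any continuous $\tilde G$ with $|\tilde G|\le1$, narrow convergence and the domination just proved give
$$\limsup_n\big|\langle G_n,c^n_t\otimes c^n_t\rangle-\langle G,c_t\otimes c_t\rangle\big|\le\big\langle|G-\tilde G|,\ \sigma_R\otimes\sigma_R+c_t\otimes c_t\big\rangle+C\varepsilon_R.$$
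Choosing first $R$ and then $\tilde G$ shows that the left side is zero.

For bounded Borel $f$, we have $F^n_f\to F_f$ pointwise and $|F^n_f|\le C\|f\|_\infty w(x)w(y)$. Apply the preceding convergence on bounded squares, and use (10) outside them. Dominated convergence in time then gives (1) for $f$.

The function $t\mapsto\iint q\,dc_t\,dc_t$ is locally bounded. Hence $J_t$ is finite and $c$ is locally Lipschitz in total variation.

Finally suppose that $c_0$ and every $K(x,y,\cdot)$ have densities. Test (1) with the indicator of a Lebesgue-null Borel set $A$. The gain terms vanish, so $c_t(A)\le c_0(A)=0$. This completes the proof of Theorem 1. ∎

**Remark 10 (local existence).** Without (O), inequality (9) still bounds $Y$ for a short time. The proof then gives a local mass-conserving solution. If $h\equiv0$, the length of the time interval depends only on $K,p,N,m$ and an upper bound for $M_p(c_0)$.

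For $p>2$, local existence also holds when $h=O(\log x)$. Fix $\varepsilon$ large enough that $C_1h\le\varepsilon\log\bar x+C$, and then take $T\le(p-p')/\varepsilon$ small.

### Proof of Corollary 2

On the support of $K$ we have $z\le x\wedge y$. Hence
$$K\le P_{\mu\nu}\,\tilde\varphi(z),\qquad\tilde\varphi=\hat z^{-2\alpha}\varphi,\qquad\int(1+z^2)\tilde\varphi\,dz<\infty.$$
So $a+q\le CP_{\mu\nu}$. For $x\ge y$ and $\max(\mu,\nu)\le k\le2$, we have $P_{\mu\nu}\le2\bar x^k\bar y^{3-k}$. Thus (G), (O) and (R1) hold with $b$ and $\ell$ constant and $h\equiv0$, and Theorem 1 applies.

For the last assertion, let $\lambda=\max(\mu,\nu)$ and $f_j=j\wedge\hat x^{-\alpha}$. Then $\Delta_zf_j(x)\le(1\wedge(x-z))^{-\alpha}$. By (LS4),
$$F^n_{f_j}(x,y)\le C\check x^\lambda\big(\hat y^{-\alpha}+\check y^\lambda\big)\mathbf 1_{y\ge1/n}.$$
Let $j\to\infty$. The cutoff in $y$ shows that $Z_n(t)=\langle\hat x^{-\alpha},c^n_t\rangle$ is locally bounded for each $n$. Dropping the cutoff gives
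$$Z_n(t)\le Z_n(0)+C\int_0^t(1+Z_n)\,ds\qquad(t\le T).$$
Grönwall's lemma and lower semicontinuity finish the proof. ∎

## 5. Proof of Theorem 3 and Corollary 4

Since mass is conserved, $E_s(u)=\langle(x-u)_+,c_s\rangle=m-H_s(u)$ is nondecreasing in $s$. Hence, for $s\le T$,
$$\int_{y\ge r}y\,dc_s\ge m_r,\qquad\int_{[r,L]}y\,dc_s\ge m_r-2E_T(L/2).\tag{12}$$
Note that $E_T(L/2)\to0$ as $L\to\infty$.

### Part (a)

Take the nonincreasing function $\psi(u)=1/\big((u\vee r)\,\ell(u\vee r)\big)$. By (12),
$$\langle\psi D_s,c_s\rangle\ge\iint_{x\ge y\ge r}\psi(y)\,a(x,y)\,dc_s\,dc_s\ge\iint_{x\ge y\ge r}xy\,dc_s\,dc_s\ge\frac{m_r^2}2.$$
Now (3) and $H_0\le m$ give $Tm_r^2/4\le m\int_0^\infty\psi\,du$, which is the claim.

### Part (c)

By (12), we can choose $L$ with $\inf_{s\le T}c_s([r,L])>0$. Then (4) and the hypothesis give $\int_0^TM_k(c_s)\,ds<\infty$. By (5), $M_k(c_s)$ is nondecreasing. It is therefore finite for every $s<T$, including $s=0$.

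### Part (b)

That mass conservation forces all moments to be finite is an idea of van Dongen [vD] and Carr and da Costa [CdC], used for exchange models in [E, SG, LS]. To reach the logarithmic threshold we run a Moser-type iteration backwards in time.

Suppose $T>8/(\kappa m_r)$. Choose $0<A<\kappa m_r$ and $t_1$ with $8/A<t_1<T$. By (12) and the hypothesis, there are $L>r$ and $R>\max(L,1)$ such that $\inf_{s\le T}c_s([r,L])>0$ and
$$D_s(x)\ge Ax^2\log x\qquad(x\ge R,\ s\le T).\tag{13}$$
The proof of (c) shows that $M_2(c_{t_1})<\infty$.

Let $k\ge2$ and $u>0$. Apply Lemma 8 with $f=(x^k-u^k)_+$ and $\psi=k(k-1)x^{k-2}\mathbf 1_{x>u}$. It shows that if $D_\tau(x)\ge\gamma x^2$ for $c_\tau$-a.e. $x>u$ and all $\tau\in[s,t]$, then
$$\langle(x^k-u^k)_+,c_t\rangle\ge e^{\gamma k(k-1)(t-s)/2}\,\langle(x^k-u^k)_+,c_s\rangle.\tag{14}$$

*The support stays bounded for a positive time.* Put
$$G_k(s)=\big\langle((x/R)^k-1)_+,\,c_s\big\rangle,$$
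which is nondecreasing in $s$. For $\xi\ge1$ and $u=R\xi^{1/k}$, inequality (13) allows $\gamma=(A/k)\log\xi$. With $t-s=4/(A(k-1))$, inequality (14) gives
$$\big\langle((x/R)^k-\xi)_+,\,c_s\big\rangle\le\xi^{-2}G_k(t).$$
For $v\ge0$ we have the identity
$$(v^2-1)_+=2(v-1)_++2\int_1^\infty(v-\xi)_+\,d\xi.$$
Taking $v=(x/R)^k$ yields
$$G_{2k}\Big(t-\frac4{A(k-1)}\Big)\le4G_k(t).$$

Iterate this with $k=2,4,8,\dots$, starting from $t_1$. Since $\sum_{j\ge1}(2^j-1)^{-1}<2$, all the times that occur exceed $s_0:=t_1-8/A>0$. Hence
$$G_{2^j}(s_0)\le4^{j-1}G_2(t_1)\qquad(j\ge1).$$
If $c_{s_0}$ charged $(R,\infty)$, the left side would grow doubly exponentially in $j$. So $E_{s_0}(R)=0$, and $c_s$ is carried by $[0,R]$ for all $s\le s_0$.

*Bounded support is impossible.* We have $\inf_{[r,R]^2}a>0$ and $\inf_sc_s([r,L])>0$. So there is $\gamma>0$ with $D_s(x)\ge\gamma x^2$ on $[r,R]$. Apply (14) with $u=r$ on $[0,s_0]$, and use $(x^k-r^k)_+\ge r^{k-1}(x-r)_+$. This gives
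$$NR^k\ge e^{\gamma k(k-1)s_0/2}\,r^{k-1}m_r\qquad\text{for all }k\ge2,$$
which fails for large $k$. ∎

### Proof of Corollary 4

The kernel satisfies the inequality in (G) with constant $b$. It satisfies (R1) because $\ell(u)\le\ell(1)u$. The existence statements follow from Theorem 1 and Remark 10.

Conversely, fix $r$ with $m_r>0$. There is $\gamma_r>0$ such that
$$a(x,y)\ge\gamma_r\,x^2y\,\big(\ell(\bar y)+h(x)\big)\qquad(x\ge y\ge r).$$
If (O) fails, Theorem 3(a) excludes a global mass-conserving solution. If $\kappa>0$, Theorem 3(b) does so. If $\kappa=\infty$, Theorem 3(b) also excludes local ones. ∎

## 6. Proof of Theorem 5

**(i)** Suppose $M_1(c_t)>0$. The last statement of Lemma 7, the lower bound on $a$, and (4) give
$$\int_0^t\langle\bar y^\lambda,c_s\rangle\,ds<\infty.\tag{15}$$
The function $f=\bar x\log\bar x$ has $f''=1/\bar x$. From $\log(1+v)\le v$ we get $\Delta_zf(x)\le2z^2/\bar x$. By (2) and the upper bound on $a$,
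$$\int_0^\infty\frac{H_0(u)-H_t(u)}{1+u}\,du=\int\Delta_zf\,dJ_t\le C(N+m)\int_0^t\langle\bar y^\lambda,c_s\rangle\,ds<\infty.$$
The numerator on the left tends to $m-M_1(c_t)$ as $u\to\infty$. This limit must therefore be zero.

**(ii)** For $j\ge2$, let $W_j$ equal $\bar x^k$ for $\bar x\le j$, and continue it along its tangent line. Then $W_j$ is a $k^2$-weight of linear growth. Apply (5) to $W_j-1-kx$, and use (2) and Lemma 9. For $s\le t$ this gives
$$\langle W_j,c_s\rangle=\langle W_j,c_0\rangle+\int\Delta_zW_j\,dJ_s\le\langle\bar x^k,c_0\rangle+C\int_0^s\langle\bar y^\lambda,c_\tau\rangle\langle W_j,c_\tau\rangle\,d\tau,$$
with $C$ independent of $j$. Apply Grönwall's lemma with (15), and let $j\to\infty$.

**(iii)** By (i), $c_t=N\delta_0$ for $t>T_{\rm gel}$. By continuity this also holds at $T_{\rm gel}$, so $T_{\rm gel}>0$. Suppose $M_k$ stayed bounded along a sequence $t_j\uparrow T_{\rm gel}$. Then uniform integrability would give $M_1(c_{T_{\rm gel}})=m$, a contradiction.

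**(iv)** By symmetry, $a\le C\bar x^\lambda\bar y^2$. This is (G) with $p=\lambda$, $\ell(u)=u^{\lambda-1}$ and constant $b$. Concatenating the local solutions of Remark 10 gives a mass-conserving solution on an interval $[0,T^*)$. Either $T^*=\infty$, or $\sup_{t<T^*}M_\lambda(c_t)=\infty$.

Suppose $T^*<\infty$. Every $f\in\mathcal T$ satisfies
$$f(x)=f(0)-\int_0^\infty f''(u)\,(x\wedge u)\,du,$$
and so is a difference of two concave elements of $\mathcal T$. For concave $f\in\mathcal T$, the function $t\mapsto\langle f,c_t\rangle$ is monotone and bounded. By tightness, $c_t$ therefore has a narrow limit $c_{T^*}$. By monotone convergence, (1) holds at $T^*$.

Parts (i) and (ii) now force $M_1(c_{T^*})=0$, that is, $c_{T^*}=N\delta_0$. This state is stationary, so setting $c_t=N\delta_0$ for $t\ge T^*$ gives a global solution. ∎

## 7. Proof of Theorem 6

Decreasing $\alpha$ weakens the hypothesis, so assume $\alpha<1$. Suppose that $c_t(\{0\})=0$ for some $t>0$. By Lemma 7, $c_s(\{0\})=0$ for all $s\le t$, and $\inf_{s\le t}c_s(I)>0$ for some compact $I\subset(0,\infty)$.

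Choose $r$ with $c_0((0,r/2))>0$. By the hypothesis there is $\gamma>0$ such that
$$D_s(x)\ge\gamma x^{2-\alpha}\qquad(0<x\le r,\ s\le t).$$

For $0<u\le r$, apply Lemma 8 on $[t/2,t]$ with
$$f=\big(1-(x/u)^\alpha\big)_+,\qquad\psi=\alpha(1-\alpha)u^{-\alpha}x^{\alpha-2}\mathbf 1_{x<u}.$$
We have $\psi D_s\ge\alpha(1-\alpha)\gamma u^{-\alpha}f$ for $x>0$, and hence $c_s$-almost everywhere. Since $\langle f,c_t\rangle\le N$, there is $\gamma'>0$ with
$$c_{t/2}((0,u/2])\le Ce^{-\gamma'u^{-\alpha}}\qquad(0<u\le r).$$
Thus $\langle\exp(\varepsilon x^{-\alpha}),c_{t/2}\rangle<\infty$ for some $\varepsilon>0$. Consequently
$$\langle x^{-k},c_{t/2}\rangle\le e^{Ck\log k}\qquad(k\ge2).\tag{16}$$

Now apply Lemma 8 on $[0,t/2]$ with
$$f=(x^{-k}-r^{-k})_+,\qquad\psi=k(k+1)x^{-k-2}\mathbf 1_{x<r}.$$
Here $\psi D_s\ge\gamma r^{-\alpha}k^2f$ for $x>0$. Hence
$$\langle x^{-k},c_{t/2}\rangle\ge e^{\gamma r^{-\alpha}k^2t/4}\,r^{-k}\,c_0((0,r/2)).$$
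For large $k$ this contradicts (16). ∎
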